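\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gk}{\kappa}
\newcommand{\gga}{\gamma}
\newcommand{\pn}{^{(n)}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the classification of recurrent one-sided Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to measure preserving isomorphism, the one-sided shifts of all
irreducible positively recurrent Markov chains with countably many states. The
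complete invariant is an explicit quotient $R(G)$ of the defining stochastic
graph $G$, and it is the smallest graph which presents the shift.

For arbitrary recurrent chains we prove that two shifts are isomorphic iff their
graphs have a common extension of degree $1$. However, null recurrent shifts
have no Borel canonical form: they cannot be classified by countable structures.
We also extend the Road Coloring Theorem to countable positively recurrent
graphs.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible recurrent Markov chain with countably many states is described by
a stochastic graph $G$. Its one-sided shift $T_G$ preserves a Markov measure,
which is finite in the positively recurrent case and infinite in the null
recurrent case. We ask which pairs of graphs give isomorphic shifts, and whether
each isomorphism class contains a distinguished graph.

For {\bf finite} graphs the isomorphism problem was solved by J.~Ashley,
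B.~Marcus and S.~Tuncel \cite{AMT}. They showed that the shifts are isomorphic
iff the graphs have a common right resolving extension of degree $1$, a
criterion implicit in \cite{BT}, and they found a complete computable set of
invariants. They observed that the invariants would simplify if every graph had
a unique minimal factor of degree $1$. This is the $O(G)$ conjecture. It contains
the Road Coloring Problem of \cite{AGW}, solved by A.~Trahtman \cite{Tr}.
Further cases were settled by S.~MacDonald \cite{Ma}, who also posed the bunchy
factor conjecture and showed that it implies the $O(G)$ conjecture, and by
T.~Morrison \cite{Mo}.

For {\bf countable} graphs, B.-Z.~Rubshtein \cite{Ru} obtained a canonical form
and the common extension criterion under two hypotheses. The graph has to be
positively recurrent, and it has to be {\bf $\rho$-uniform}, which means that the
weights of the edges leaving each vertex form the same distribution $\rho$. His
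canonical graph is a skew product over a degree $1$ extension of the Bernoulli
graph. The non-uniform case and the null recurrent case are both left open in
\cite{Ru}. The purpose of the present paper is to settle them.

\medskip

The canonical graph is constructed as follows. The {\bf type} of a vertex is the
isomorphism class of the weighted tree of paths starting there. The {\bf label}
of an edge consists of its weight and the type of its terminal vertex. Two
vertices of one type are {\bf mergeable} if some equally labelled paths lead from
them to a common vertex. They are {\bf stable} if all equally labelled paths lead
from them to mergeable vertices. We obtain $R(G)$ by identifying stable vertices.
Our main results are these (Theorems \ref{canon}, \ref{class}, \ref{common} and
\ref{null}).

\begin{itemize}
\item {\it If $G$ is positively recurrent, then $T_G$ is isomorphic to
$T_{R(G)}$. The isomorphism is given by a homomorphism $G\pn\to R(G)$ of degree
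$1$, where $G\pn$ is the graph of $n$-paths and $n$ is suitably large.}
\item {\it Two positively recurrent graphs $G$, $G'$ have isomorphic shifts iff
$R(G)$ and $R(G')$ are isomorphic graphs.}
\item {\it Two recurrent graphs, positive or null, have isomorphic shifts iff
they have a common extension of degree $1$.}
\item {\it No Borel assignment of countable graphs is a complete invariant for
null recurrent shifts, even for $\rho$-uniform ones.}
\end{itemize}

Thus the common extension criterion holds in the whole recurrent range, while
the canonical form holds for all positively recurrent chains and cannot be
extended to the null recurrent ones. For finite graphs we deduce that
isomorphism is decidable in polynomial time, and that the $O(G)$ conjecture is
equivalent to the bunchy factor conjecture.

\medskip

Several of our tools come from earlier work. For finite graphs the types are the
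vertices of the graph $M(G)$ of \cite{AMT}. Stability for a fixed coloring is due
to K.~Culik, J.~Karhum\"aki and J.~Kari \cite{CKK}, and was extended to right
resolving maps in \cite{Ma}. We use it without fixing a coloring. The idea of
Lemma \ref{swap} and the use of a highest tree in Section \ref{ssroad} belong to
the solution of the Road Coloring Problem \cite{Tr}. Recoloring a graph of long
paths goes back to \cite{AGW}. Finiteness of the degree over a Bernoulli graph
appears in \cite{Ru}.

\medskip

The paper is organized as follows. Section \ref{s2} deals with homomorphisms and
their degree. In Section \ref{s3} we construct $R(G)$ and the homomorphism
$G\pn\to R(G)$. In Section \ref{s4} we turn a measurable isomorphism into a common
extension and show how to lower its degrees. Section \ref{s5} contains the main
theorems, their consequences, and the null recurrent examples.

We have not been able to decide whether $n=1$ always suffices. This would prove
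the $O(G)$ conjecture and answer the generalized road coloring question of
\cite[\S 5.2]{Ru}. We do prove it for countable positively recurrent graphs with
equal weights (Theorem \ref{road}).

\section{Stochastic graphs and their homomorphisms}\label{s2}

\subsection{Stochastic graphs and Markov shifts}

A {\bf stochastic graph} $G$ has a countable set of edges, also denoted by $G$,
and a set of vertices $G^0$. An edge $g$ goes from $s(g)$ to $t(g)$ and has a
weight $p(g)>0$. For each vertex $u$ the weights in $G_u=\{g: s(g)=u\}$ add up to
$1$. We write paths in the order in which they are traversed, which is opposite
to the order in \cite{Ru}. Empty paths are allowed. A path $\gga$ has length
$|\gga|$, and $p(\gga)$ is the product of its weights. The $n$-step transition
probabilities are denoted by $P^n(u,v)$.

{\it All graphs are assumed to be irreducible and recurrent.} Such a graph has a
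stationary measure $\pi=\pi_G$ on $G^0$, unique up to a factor. It is finite iff
$G$ is positively recurrent, and in that case we normally take total mass $1$.

Let $X_G$ be the space of left infinite paths $x=\dots x_3x_2x_1$, and put
$$
 v(x)=t(x_1),\qquad D(u)=\{x: v(x)=u\},\qquad T_Gx=\dots x_3x_2 .
$$
The cylinder $[\gga]$ consists of all $x$ which end with $\gga$. The Markov
measure $m=m_G$ is given by $m([\gga])=\pi(s(\gga))p(\gga)$. It satisfies
\begin{equation}\label{append}
 m(A\gga)=p(\gga)\,m(A),\qquad A\subseteq D(s(\gga)),
\end{equation}
where $A\gga=\{x\gga: x\in A\}$. The shift $T=T_G$ preserves $m$ and is
conservative and ergodic \cite[Chapter 4]{Aa}. An {\bf isomorphism} of two shifts
is a conjugacy mod $0$ which preserves the measures when they are suitably
normalized.

\subsection{Homomorphisms and degree}

A {\bf homomorphism} $\gk:K\to G$ maps vertices to vertices and edges to edges,
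respects $s$, $t$ and $p$, and maps each $K_q$ bijectively onto $G_{\gk(q)}$. A
path $\gga$ starting at $\gk(q)$ has a unique lift starting at $q$. We denote the
terminal vertex of the lift by $q\cdot\gga$.

We call $\gk$ {\bf finite} if the fibres $\gk^{-1}(u)$, $u\in G^0$, have finite
$\pi_K$-measure. By stationarity and irreducibility it is enough to check this
for one $u$. It is automatic if $K$ is positively recurrent. For a finite $\gk$
the image of $\pi_K$ is stationary for $G$, and the induced map
$\Phi_\gk:X_K\to X_G$ is a measure preserving factor map. For $Q\subseteq K^0$
put
\begin{equation}\label{Lambda}
 \Lambda_\gk(\gga,Q)=
 \frac{\pi_K\{q\in\gk^{-1}(s(\gga)) : q\cdot\gga\in Q\}}
      {\pi_K(\gk^{-1}(s(\gga)))} .
\end{equation}
This is the conditional probability of $v(x)\in Q$ given $\Phi_\gk x\in[\gga]$.
Let $\mu_y$ be the conditional distribution of $v(x)$ given $\Phi_\gk x=y$. Then
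$\Lambda_\gk(\gga,Q)$ is the average of $\mu_y(Q)$ over $[\gga]$, and by
martingale convergence
\begin{equation}\label{mart}
 \Lambda_\gk(y_j\dots y_1,Q)\to\mu_y(Q)\quad\text{for a.e. } y .
\end{equation}

\begin{lemma}\label{degree}
For a finite homomorphism $\gk:K\to G$ there is $d\in\N$ with the following
properties.
\begin{enumerate}
\item[(i)] For a.e.\ $y$, the measure $\mu_y$ is uniform on $d$ vertices, and
$\mu_{y\gga}$ is its image under $q\mapsto q\cdot\gga$.
\item[(ii)] Almost every fibre of $\Phi_\gk$ consists of $d$ atoms of equal mass.
In particular, $\Phi_\gk$ is an isomorphism iff $d=1$.
\item[(iii)] $\sup_{\gga,q}\Lambda_\gk(\gga,\{q\})=1/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\mu_{y\gga}$ follows from (\ref{append}) applied in both graphs.
It shows that $h(x)=\mu_{\Phi_\gk x}(\{v(x)\})$ satisfies $h(x)\ge h(Tx)$ a.e.
Since $T_K$ is conservative and ergodic, $h$ is a positive constant. So all atoms
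of almost all $\mu_y$ have the same mass, which gives (i).

It follows that $q\mapsto q\cdot\gga$ is injective on $\supp\mu_y$. Hence
$\Phi_\gk x$ and $v(x)$ determine all the vertices $v(T^jx)$, and therefore
determine $x$. This gives (ii). Part (iii) follows from (i) by averaging and by
(\ref{mart}).
\end{proof}

The number $d=d(\gk)$ is the {\bf degree} of $\gk$. Whenever we speak of the
degree, finiteness of $\gk$ is understood. A {\bf common extension} of $G$ and
$G'$ is a graph $K$ with finite homomorphisms $\gk:K\to G$ and $\gk':K\to G'$. It
has degree $1$ if both homomorphisms do.

The graph $G\pn$ has the paths of length $n$ as edges and the paths of length
$n-1$ as vertices. The edge $g_1\dots g_n$ goes from $g_1\dots g_{n-1}$ to
$g_2\dots g_n$ and has weight $p(g_n)$. Projection to the last edge is a
homomorphism $G\pn\to G$ of degree $1$, by which we identify $X_{G\pn}$ with
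$X_G$.

We call $\gk$ {\bf synchronizing} if for any $q,q'$ in one fibre there is a path
$\gga$ with $q\cdot\gga=q'\cdot\gga$. Compositions of synchronizing homomorphisms
are synchronizing.

\begin{lemma}\label{sync}
A finite synchronizing homomorphism has degree $1$. If $K$ is a finite graph,
then every homomorphism $\gk:K\to G$ of degree $1$ is synchronizing.
\end{lemma}

\begin{proof}
If $\gk$ is synchronizing, then any finite subset of a fibre is sent to one
vertex by some path. Take a subset carrying more than half of the measure of the
fibre and apply Lemma \ref{degree}(iii). Conversely, if $K$ is finite and
$\Lambda_\gk(\gga,\{q\})$ is close enough to $1$, then $\gga$ sends the whole
fibre over $s(\gga)$ to $q$. Any other fibre can first be moved into this one.
\end{proof}

\subsection{Isomorphisms of shifts}

\begin{lemma}\label{theta}
Let $\Phi:X_G\to X_{G'}$ be an isomorphism of the shifts. There is a conull set
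$X_0=T^{-1}X_0$ such that for each $x\in X_0$ a weight preserving bijection
$\theta_x:G_{v(x)}\to G'_{v(\Phi x)}$ satisfies
$$
 \Phi(xg)=\Phi(x)\,\theta_x(g),\qquad g\in G_{v(x)} .
$$
\end{lemma}

\begin{proof}
By (\ref{append}), images and preimages of null sets under the shifts are null.
So we may assume that $\Phi$ is a bijection between completely invariant conull
sets and intertwines the shifts everywhere. It maps $T^{-1}x$ onto
$T^{-1}\Phi x$, which defines $\theta_x$. For $A=\{x:\theta_x(g)=g'\}$ we have
$\Phi(Ag)=\Phi(A)g'$, whence $p(g)m(A)=p(g')m(A)$. It remains to discard a
completely invariant null set.
\end{proof}

\section{Reduced graphs}\label{s3}

Throughout this section $G$ is positively recurrent.

\subsection{Labellings and separated sets}

\begin{definition}
A {\bf labelling} of $G$ assigns a type $\tau(u)$ to each vertex and a label
$\ell(g)$ to each edge so that
\begin{enumerate}
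\item[(i)] $\ell(g)$ determines $p(g)$ and $\tau(t(g))$;
\item[(ii)] if $\tau(u)=\tau(v)$, there is a label preserving bijection
$G_u\to G_v$.
\end{enumerate}
\end{definition}

A word of labels which can be read from $u$ can then be read from every vertex of
the same type. The total weight of the paths reading it is the same for all these
vertices.

Any homomorphism from $G$ is a labelling. Our main example is the {\bf intrinsic
labelling}. Here $\tau(u)$ is the isomorphism class of the rooted, edge weighted
tree of all paths starting at $u$, and $\ell(g)=(p(g),\tau(t(g)))$. Homomorphisms
preserve intrinsic types and labels. In Lemma \ref{theta}, iteration of the maps
$\theta$ gives an isomorphism between the trees at $v(x)$ and $v(\Phi x)$. Hence
these two vertices have the same intrinsic type, and $\theta_x$ preserves
intrinsic labels.

\begin{definition}
Fix a labelling, and let $\tau(u)=\tau(v)$.
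\begin{enumerate}
\item[(i)] The vertices $u,v$ are {\bf mergeable} if some equally labelled paths
starting at $u$ and $v$ have the same terminal vertex.
\item[(ii)] They are {\bf stable}, written $u\sim v$, if any two equally labelled
paths starting at $u$ and $v$ have mergeable terminal vertices.
\item[(iii)] A set of vertices of one type is {\bf separated} if no two distinct
elements of it are mergeable.
\end{enumerate}
\end{definition}

Move the points of a separated set along any equally labelled paths. Their
terminal vertices are distinct and again form a separated set. Similarly, equally
labelled paths take stable pairs to stable pairs.

\begin{lemma}\label{bounded}
The sizes of separated sets are bounded. Every vertex belongs to a separated set
of the largest size.
\end{lemma}

\begin{proof}
Let $U$ be separated and fix a vertex $z$. For a given word of length $n$, at most
one point of $U$ can reach $z$ along a path reading that word. Summing over the
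words gives $\sum_{u\in U}P^n(u,z)\le1$. The Ces\`aro averages of $P^n(u,z)$ tend
to $\pi(z)$, so $|U|\le1/\pi(z)$.

Now let $U$ have the largest size. Move one of its points to $z$, and move the
others along paths with the same labels.
\end{proof}

Separated sets of the largest size will be called {\bf full}.

\begin{lemma}\label{swap}
Let $a,b\notin W$ have the same type. If $W\cup\{a\}$ and $W\cup\{b\}$ are full,
then $a\sim b$.
\end{lemma}

\begin{proof}
Let equally labelled paths lead from $a,b$ to $a',b'$. Move $W$ to a set $W'$
along paths with the same labels. Both $W'\cup\{a'\}$ and $W'\cup\{b'\}$ are
full. If $a',b'$ were not mergeable, then $W'\cup\{a',b'\}$ would be a larger
separated set.
\end{proof}

\subsection{The reduced graph}

\begin{proposition}\label{equiv}
Stability is an equivalence relation.
\end{proposition}

\begin{proof}
Symmetry is clear. Reflexivity is not automatic, since several edges at a vertex
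may share a label. It follows from Lemma \ref{bounded} and Lemma \ref{swap} with
$a=b$.

Let $u\sim v\sim w$, and let equally labelled paths lead from $u,w$ to $u',w'$.
Move $v$ to $v'$ along a path with the same labels, so that $u'\sim v'\sim w'$.
Merge $u'$ and $v'$ at a vertex $z$, and move $w'$ along the same word to $w''$.
Then $z\sim w''$, so these two vertices are mergeable. Hence $u'$ and $w'$ are
mergeable.
\end{proof}

All edges with a given label which start in one stability class end in one
stability class. We can therefore define a graph $G/\!\sim$ whose vertices are the
classes $[u]$. For each label occurring $k$ times in $G_u$, it has $k$ parallel
edges of the corresponding weight from $[u]$ to the corresponding class. Choose,
independently for each $u\in G^0$, a label preserving bijection from $G_u$ onto
the edges leaving $[u]$. Every such choice is a homomorphism $G\to G/\!\sim$, and
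we call these homomorphisms {\bf natural}. In particular, $G/\!\sim$ is
irreducible and positively recurrent.

Except in Section \ref{ssroad}, we use from now on only the intrinsic labelling.

\begin{definition}
The graph $R(G)=G/\!\sim$ is the {\bf reduction} of $G$. A positively recurrent
graph is {\bf reduced} if no two distinct vertices of it are stable.
\end{definition}

In a reduced graph, equally labelled edges with a common starting vertex have a
common terminal vertex. Such graphs are called {\bf bunchy} in \cite{Ma}. In a
bunchy graph we write $u\omega$ for the vertex reached from $u$ by reading a word
of labels $\omega$.

\begin{proposition}\label{reduced}
The graph $R(G)$ is reduced.
\end{proposition}

\begin{proof}
Let $[u]$ and $[v]$ be stable in $R(G)$, and let equally labelled paths lead from
$u,v$ to $u',v'$. Then $[u']$ and $[v']$ are mergeable in $R(G)$. Lifting the
merging paths, we move $u',v'$ along equally labelled paths into one stability
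class, where they can be merged. Hence $u\sim v$.
\end{proof}

\subsection{Homomorphisms of degree 1}

A natural homomorphism may have degree greater than $1$. We repair this by
switching between several natural homomorphisms after a rare marker.

\begin{theorem}\label{string}
There exist $n\in\N$ and a homomorphism $\phi:G\pn\to R(G)$ of degree $1$.
\end{theorem}

\begin{proof}
Put $R=R(G)$. Fix a vertex $o$ of $R$ and a natural homomorphism $\phi_0$, and
write $\Phi_0=\Phi_{\phi_0}$. A {\it loop} is a path in $R$ from $o$ to its first
return to $o$. The weights of the loops add up to $1$. If there is only one loop,
then all weights equal $1$, the graph $G$ is a cycle, and $G=R$. So we may assume
that the largest weight $\vartheta$ of a loop is less than $1$.

Let $\mathbb P$ be the measure $m_G$ conditioned on $v(x)\in o$. Choose a finite
set $E\subseteq o$ with $\mathbb P(v(x)\in E)>3/4$.

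\smallskip
{\it Step 1. Merging $E$.} Move the points of $E$ along equally labelled paths,
using at each moment a single edge at each occupied vertex. The occupied vertices
always lie in one stability class, so any two of them can be brought together.
After finitely many steps one vertex remains, and we move it back to a vertex
$z\in o$.

Let $w=e_1\dots e_L$, $L\ge1$, be a path in $R$ from $o$ to $o$ with the labels
just used. Choose natural homomorphisms $\phi_1,\dots,\phi_L$ so that $\phi_j$
sends the edges used at step $j$ to $e_j$. Then lifting $e_1$ by $\phi_1$, next
$e_2$ by $\phi_2$, and so on, takes every point of $E$ to $z$.

\smallskip
{\it Step 2. The marker.} Under $\mathbb P$, the path $\Phi_0x=\dots c_3c_2c_1$
splits into independent identically distributed loops. For each $j\ge1$,
$$
 \mathbb P(c_{j+i}=c_i\ \text{ for } i=1,\dots,k)\le\vartheta^k ,
$$
because $c_{j+i}$ is independent of the loops with smaller indices. Take $k$ with
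$(k+L)\vartheta^k<1/4$. With probability greater than $1/2$, we have $v(x)\in E$
and none of these coincidences with $j\le k+L$ occurs. The same holds
conditionally on $c_k\dots c_1=b$ for some path $b$ made of $k$ loops. Fix this
$b$.

Put $r=|b|+L$. Call $x\in X_G$ {\it marked} if $\Phi_0x$ ends with $b$ but none of
the paths $\Phi_0T^ix$, $1\le i\le r$, does. If $\Phi_0x$ ends with $b$, then its
last $r$ edges contain at most $k+L$ complete loops. Hence the set $Z$ of marked
points with $v(x)\in E$ satisfies
\begin{equation}\label{Z}
 m_G(Z)>\tfrac12\,m_R([b]).
\end{equation}
Marked times along a path are more than $r$ apart.

\smallskip
{\it Step 3. The homomorphism.} Give an edge $g$ appended to $x$ the color
$\phi_j(g)$ if $T^{j-1}x$ is marked for some $j\in\{1,\dots,L\}$, and the color
$\phi_0(g)$ otherwise. The color depends only on $g$ and the last $n-1$ edges of
$x$, where $n=|b|+r+L$. All the $\phi_j$ agree on vertices, so this rule is a
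homomorphism $\phi:G\pn\to R$.

Choose a loop $c$ with $b\ne c^k$. For $x\in Z$, let $\gga_x$ be the continuation
of $x$ whose colors are $wc^n$. By Step 1, its first $L$ edges lead to $z$.

We claim that no time after $x$ along $\gga_x$ is marked. The first such time
would come more than $r$ steps after $x$. The corresponding occurrence of $b$
would then lie beyond the first $L$ edges, where the colors so far are given by
$\phi_0$. Thus $b$ would occur in $c^n$, which forces $b=c^k$. This proves the
claim. Hence $\gga_x$ ends with the $\phi_0$-lift of $c^n$ from $z$, and all the
points $x\gga_x$, $x\in Z$, have the same terminal vertex $q$ in $G\pn$.

For $x\in Z$ the last $|b|$ edges of $x$ are colored by $\phi_0$, since none of
$Tx,\dots,T^rx$ is marked. So the colors of $x\gga_x$ end with $bwc^n$. By
(\ref{append}) and (\ref{Z}), the points $x\gga_x$ form a set of measure
$$
 p(wc^n)\,m_G(Z)>\tfrac12\,m_R([bwc^n]).
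$$
Thus $\Lambda_\phi(bwc^n,\{q\})>1/2$, and $d(\phi)=1$ by Lemma \ref{degree}(iii).
\end{proof}

\section{Common extensions}\label{s4}

In this section the graphs may be null recurrent.

\subsection{Tree graphs}

A {\bf tree graph} is a graph $K$ with a root such that every other vertex has
exactly one incoming edge. Each vertex $q$ is then reached from the root by a
unique path which does not return to the root. The length of this path is the
{\bf depth} of $q$. Its weight, as a function of $q$, is a stationary measure, and
we take it as $\pi_K$.

Let $S$ be a finite set of vertices other than the root. The graph $K_S$, obtained
by {\bf cutting} at $S$, is defined by redirecting to the root all edges which
enter $S$ and deleting the vertices which can no longer be reached from the root.
It is recurrent, because the root is reached no later than before. So it is a
tree graph, and its stationary measure is the restriction of $\pi_K$.

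\begin{lemma}\label{cut}
Let $K$ be a tree graph, let $\gk:K\to G$ be finite, and let $S$ lie in the fibre
of the root. Then $\gk$ induces a finite homomorphism $\gk_S:K_S\to G$.

If $\Lambda_\gk(\gga,Q)>\delta$, then there is $N$, independent of $S$, such that
$\Lambda_{\gk_S}(\gga,Q\cap K_S^0)>\delta$ whenever all vertices of $S$ have depth
greater than $N$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, keep finitely many terms in the
numerator of (\ref{Lambda}) so that the strict inequality still holds. Let $N$
bound the depths of the vertices on the corresponding lifts of $\gga$. These lifts
and terms are unchanged in $K_S$, and the denominator does not increase.
\end{proof}

We obtain tree graphs from return times. Let $B\subseteq D(u)\subseteq X_G$ have
positive measure. For $x\in B$, let $\cK_x$ be the set of paths $\gga$ starting at
$u$ such that $x\gga'\notin B$ for every nonempty initial segment $\gga'$ of
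$\gga$. Put
$$
 \lambda_x(A)=\sum_{\gga\in\cK_x}p(\gga)\,1_A(x\gga),\qquad A\subseteq X_G .
$$
Define $G[B,x]$ to have the vertex set $\cK_x$ and the edges $(\gga,g)$, where
$g\in G_{t(\gga)}$. The edge $(\gga,g)$ has weight $p(g)$. It goes from $\gga$ to
$\gga g$ if $x\gga g\notin B$, and to the empty path otherwise. Let
$\gk(\gga,g)=g$.

\begin{lemma}\label{kac}
\begin{enumerate}
\item[(i)] $\int_B\lambda_x(A)\,dm(x)=m(A)$ for every measurable $A$.
\item[(ii)] For a.e.\ $x\in B$, the graph $G[B,x]$ is a tree graph rooted at the
empty path, and $\gk$ is a finite homomorphism onto $G$.
\item[(iii)] Suppose $B\subseteq[b]$. If a path of length $j\le|b|$ in $G[B,x]$
ends at $\gga$, then its $\gk$-image consists of the last $j$ edges of $x\gga$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Kac's formula. By (\ref{append}), the paths of length $j$ contribute
to the integral the measure of
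$$
 \{y\in A : T^jy\in B,\ T^iy\notin B\text{ for }0\le i<j\},
$$
and these sets partition $A$ mod $0$.

In the same way, the total weight of the first return paths from $x$ to $B$ has
integral $m(B)$ over $B$. This weight is at most $1$, so it equals $1$ a.e. This
gives recurrence and irreducibility. The fibre over $u$ has measure
$\lambda_x(D(u))$, which is finite a.e.\ by (i). This proves (ii).

Part (iii) follows by induction on $j$. If the last edge $(\gga,g)$ enters the
root, use the fact that both $x\gga g$ and $x$ end with $b$.
\end{proof}

For $B=[b]$ the graph does not depend on $x$, and we denote it by $G[b]$. By
(iii), a path in $G[b]$ is at the root exactly when its image ends with $b$. So the
image of a left infinite path determines its vertices a.e., and $G[b]\to G$ has
degree $1$.

\subsection{Extensions constructed from an isomorphism}

\begin{definition}
Let $(K,\gk,\gk')$ be a common extension of $G$ and $G'$. We say that $\gk$
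{\bf predicts} $\gk'$ if $\Lambda_\gk(\gga,\gk'^{-1}(z))>1/2$ for some path $\gga$
in $G$ and some vertex $z$ of $G'$. The extension is {\bf good} if each of the two
homomorphisms predicts the other.
\end{definition}

Replacing $K$ by an extension of degree $1$ changes neither goodness nor the two
degrees.

\begin{proposition}\label{good}
If $T_G$ and $T_{G'}$ are isomorphic, then $G$ and $G'$ have a good common
extension.
\end{proposition}

\begin{proof}
Let $\Phi$ be an isomorphism, with $X_0$ and $\theta_x$ as in Lemma \ref{theta}.
Choose vertices $u,u'$ such that $D=D(u)\cap\Phi^{-1}D(u')$ has positive measure.
Cylinders generate the $\sigma$-algebras, and $D(u)$, $D(u')$ have finite measure.
Hence for some $n$ there are vertex valued functions $h,h'$ of paths of length $n$
for which the sets
\begin{align*}
 W&=\{x\in D(u) : v(\Phi x)\ne h(x_n\dots x_1)\},\\
 W'&=\{x\in\Phi^{-1}D(u') : v(x)\ne h'((\Phi x)_n\dots(\Phi x)_1)\}
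\end{align*}
satisfy $m(W)+m(W')<m(D)/2$.

Choose paths $b,b'$ of length $n$, ending at $u,u'$, such that
$B=X_0\cap[b]\cap\Phi^{-1}[b']$ has positive measure. By Lemma \ref{kac} there is
$x\in B$ such that $K=G[B,x]$ satisfies part (ii) of that lemma,
$\lambda_x(\Phi^{-1}D(u'))<\infty$, and
\begin{equation}\label{err}
 \lambda_x(W)+\lambda_x(W')<\tfrac12\lambda_x(D).
\end{equation}
Put $\gk'(\gga)=v(\Phi(x\gga))$ on vertices and
$\gk'(\gga,g)=\theta_{x\gga}(g)$ on edges. Since $B\subseteq D$, this is
consistent on the edges entering the root. So $\gk':K\to G'$ is a homomorphism. It
is finite, because its fibre over $u'$ has measure $\lambda_x(\Phi^{-1}D(u'))$.

A path of length $n$ in $K$ which ends at $\gga$ is mapped by $\gk$ to the last $n$
edges of $x\gga$. Since $\Phi B\subseteq[b']$, the same induction shows that it is
mapped by $\gk'$ to the last $n$ edges of $\Phi(x\gga)$. Therefore the ratio
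$\lambda_x(W)/\lambda_x(D(u))$ is an average of the numbers
$$
 1-\Lambda_\gk\bigl(\beta,\gk'^{-1}(h(\beta))\bigr)
$$
over the paths $\beta$ of length $n$ ending at $u$. By (\ref{err}) this ratio is
less than $1/2$, so $\gk$ predicts $\gk'$. The same argument with $W'$ shows that
$\gk'$ predicts $\gk$.
\end{proof}

\subsection{Lowering the degree}

\begin{proposition}\label{lower}
Let $(K,\gk,\gk')$ be a good common extension of $G$ and $G'$. Suppose that $G$ has
infinitely many edges and that $d=d(\gk)\ge2$. Then there is a good common
extension whose degree over $G$ is less than $d$ and whose degree over $G'$ is at
most $d(\gk')$.
\end{proposition}

\begin{proof}
{\it Step 1. Two vertices to be merged.} Since $\gk$ predicts $\gk'$, we have
$\mu_y(\gk'^{-1}(z))>1/2$ for some $z$ and for $y$ in a set of positive measure.
Each atom of $\mu_y$ has mass $1/d\le1/2$, and there are only countably many
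possible supports. So there is a $d$-element set $U$, containing distinct vertices
$q_1,q_2$ with $\gk'(q_1)=\gk'(q_2)$, such that $A=\{y:\supp\mu_y=U\}$ has positive
measure. All points of $U$ lie over one vertex of $G$.

For a.e.\ $y\in A$ we have $T^jy\in A$ for infinitely many $j$, and every edge of
$G$ occurs in $y$. If $T^jy\in A$, then $y_j\dots y_1$ permutes $U$ by Lemma
\ref{degree}(i). Passing to powers, we find nonempty closed paths $c,c'$ in $G$
which fix $U$ pointwise and such that $c'$ contains an edge $g$ not occurring in
$c$. Here we use that $G$ has infinitely many edges.

By (\ref{mart}) there is a path $\gga$ with
\begin{equation}\label{two}
 \Lambda_\gk(\gga,\{q_1,q_2\})>1/d .
\end{equation}
Appending $c$ to $\gga$ preserves (\ref{two}). So we may assume that $\gga$ ends
with a power of $c$ of length at least $2|c'|$.

\smallskip
{\it Step 2. A tree graph.} Let $\zeta$ be the lift of $c'c'$ starting at $q_1$,
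and let $\hat K=K[\zeta]$. This is an extension of $K$ of degree $1$, and its root
lies over $q_1$. We keep the names $\gk,\gk'$ for the composed homomorphisms. A
vertex of $\hat K$ is a path in $K$, and we call its image in $G$ the {\it history}
of the vertex.

By (\ref{two}) there is a finite set $E$ of vertices of $\hat K$ over $s(\gga)$,
carrying more than $1/d$ of the measure of that fibre, such that $q\cdot\gga$ lies
over $q_1$ or $q_2$ for every $q\in E$. Let $\beta_q$ be the history of
$q\cdot\gga$.

Follow the lifts of $\gga c^jc'$ from $E$. After the end of $\gga$, the last
$2|c'|$ edges always contain fewer occurrences of $g$ than $c'c'$ does. So these
lifts do not visit the root after the end of $\gga$. Hence the vertices of
$$
 S=\{q\cdot\gga c^jc' : q\in E\}
$$
have the histories $\beta_qc^jc'$. They lie over $q_1$ or $q_2$, so they have the
same images as the root under both $\gk$ and $\gk'$. Their depths tend to infinity
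with $j$.

For large $j$, none of these lifts meets $S$ before its last step. During $\gga$
this is clear from the depths. A later meeting would make some $\beta_{q'}c^jc'$ a
proper initial segment of some $\beta_qc^jc'$. Suppose $j|c|>\max_q|\beta_q|$. Then
the first $g$ in the final block $c'$ of the shorter word would lie, in the longer
word, after $\beta_q$ and before the first $g$ of the final block $c'$. There is no
$g$ in that part of the word.

\smallskip
{\it Step 3. Cutting.} For large $j$, the graph $\hat K_S$ is a common extension
which contains $E$, and in it the path $\gga c^jc'$ takes all of $E$ to the root.
The measure of $E$ is unchanged, and the measure of its fibre has not increased.
By Lemma \ref{degree}(iii), $d(\gk_S)<d$.

On $\hat K$ there are a path $\gga'$ in $G'$ and a vertex $q'$ with
$\Lambda_{\gk'}(\gga',\{q'\})>1/(d(\gk')+1)$. Apply Lemma \ref{cut} to this
inequality and to the two inequalities expressing goodness. For large $j$ it shows
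that $d(\gk'_S)\le d(\gk')$ and that $\hat K_S$ is good.
\end{proof}

\section{Canonical form and classification}\label{s5}

\subsection{Main Theorems}

\begin{theorem}\label{canon}
Let $G$ be an irreducible positively recurrent stochastic graph. Then $R(G)$ is
reduced, and $T_G$ is isomorphic to $T_{R(G)}$. The isomorphism is induced by a
homomorphism $G\pn\to R(G)$ of degree $1$ for some $n$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{reduced} and Theorem \ref{string}.
\end{proof}

\begin{theorem}\label{class}
Let $G$ and $G'$ be irreducible positively recurrent stochastic graphs. The shifts
$T_G$ and $T_{G'}$ are isomorphic iff the graphs $R(G)$ and $R(G')$ are isomorphic.
\end{theorem}

\begin{proof}
By Theorem \ref{canon} it suffices to show that reduced graphs $G,G'$ with
isomorphic shifts are isomorphic. Let $\Phi$ be an isomorphism of the shifts, and
put
$$
 \nu(u,u')=m\bigl(D(u)\cap\Phi^{-1}D(u')\bigr),\qquad
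 \Gamma=\{(u,u'):\nu(u,u')>0\}.
$$
The two vertices of a pair in $\Gamma$ have the same type. Both graphs are bunchy,
and the maps $\theta_x$ preserve labels. So for a path $\gga$ starting at $u$, with
the word of labels $\omega$, formula (\ref{append}) gives
\begin{equation}\label{push}
 m\bigl([\gga]\cap\Phi^{-1}D(u'\omega)\bigr)\ge p(\gga)\,\nu(u,u'),
 \qquad (u,u')\in\Gamma .
\end{equation}
In particular, $(u\omega,u'\omega)\in\Gamma$.

Let $(u,u_1),(u,u_2)\in\Gamma$, and suppose that $u_1,u_2$ are not mergeable. Put
$\delta=\min_i\nu(u,u_i)>0$. Since $u_1\omega\ne u_2\omega$, inequality
(\ref{push}) shows that $v(\Phi x)$ differs from any given constant on a subset of
$[\gga]$ of measure at least $\delta p(\gga)$. Sum over the paths $\gga$ of length
$n$ starting at $u$. We find that every function of $x_n\dots x_1$ differs from
$v(\Phi x)$ on a set of measure at least $\delta$, whatever $n$ is. This is
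impossible, because $m$ is finite and cylinders generate.

Thus $u_1,u_2$ are mergeable. The same applies to $u_1\omega,u_2\omega$ for every
word $\omega$. So $u_1\sim u_2$, and hence $u_1=u_2$.

By symmetry, $\Gamma$ is the graph of a bijection $\sigma:G^0\to G'^0$. It
preserves types and satisfies $\sigma(u\omega)=\sigma(u)\omega$. The type of a
vertex determines the number of outgoing edges with each label. Hence $\sigma$
extends to an isomorphism of stochastic graphs.
\end{proof}

\begin{theorem}\label{common}
Let $G$ and $G'$ be irreducible recurrent stochastic graphs. The shifts $T_G$ and
$T_{G'}$ are isomorphic iff $G$ and $G'$ have a common extension of degree $1$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{degree}(ii). Suppose that the shifts are
isomorphic. If one of the graphs is a single cycle, then by Lemma \ref{theta} all
weights in both graphs equal $1$, and the graphs are cycles of the same length.

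Otherwise we may assume that both graphs have infinitely many edges. Indeed, if
$G$ is finite, take a simple cycle and an edge $g$ outside it. Then $G[g]$ is an
infinite extension of degree $1$, and we replace $G$ by it.

By Proposition \ref{good} there is a good common extension. Take one for which the
sum of the two degrees is minimal. By Proposition \ref{lower}, applied on either
side, both degrees equal $1$.
\end{proof}

\subsection{Consequences}

The canonical graph is the smallest presentation of the shift.

\begin{corollary}\label{small}
Let $G$ be positively recurrent.
\begin{enumerate}
\item[(i)] Every graph whose shift is isomorphic to $T_G$ has a homomorphism onto
$R(G)$.
\item[(ii)] $T_G$ is isomorphic to the shift of a finite graph iff $R(G)$ is
finite.
\item[(iii)] $T_G$ is isomorphic to the one-sided Bernoulli shift with distribution
$\rho$ iff $G$ is $\rho$-uniform and from any two vertices one can reach a common
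vertex along two paths with the same sequence of weights.
\end{enumerate}
\end{corollary}

\begin{proof}
A graph as in (i) has a finite invariant measure, so its reduction is isomorphic to
$R(G)$. This gives (i), and (ii) follows by Theorem \ref{canon}. The condition in
(iii) says exactly that $R(G)$ has one vertex and has the weights $\rho$.
\end{proof}

\begin{corollary}
Isomorphism of the shifts of two finite graphs can be decided in polynomial time,
given a test for equality of weights.
\end{corollary}

\begin{proof}
The types are found by partition refinement on the disjoint union of the graphs.
Mergeable pairs, and then stable pairs, are found by reachability tests in the
graph of pairs of vertices. Finally, an isomorphism of reduced graphs is determined
on vertices by the image of one vertex, and all the possible images can be tried.
\end{proof}

Consider finite strongly connected graphs without weights, and give each edge of
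$G_u$ the weight $1/|G_u|$. Our homomorphisms are then the right resolving maps of
\cite{AMT,Ma}. The {\bf $O(G)$ conjecture} states that each such graph has a unique
minimal synchronizing factor. The {\bf bunchy factor conjecture} states that each
has a bunchy synchronizing factor.

\begin{corollary}\label{conj}
The two conjectures are equivalent. If they hold, then the minimal synchronizing
factor of $G$ is $R(G)$.
\end{corollary}

\begin{proof}
The second conjecture implies the first by \cite{Ma}. Assume the first. By Theorem
\ref{canon} and Lemma \ref{sync}, both $G$ and $R(G)$ are synchronizing factors of
some $G\pn$. The graph $R(G)$ has no smaller synchronizing factor, by Corollary
\ref{small}(i). A minimal synchronizing factor of $G$ is also one of $G\pn$, so by
uniqueness it is $R(G)$. This graph is bunchy.
\end{proof}

\subsection{Equal weights and the Road Coloring Problem}\label{ssroad}

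\begin{question}
Does Theorem \ref{canon} always hold with $n=1$?
\end{question}

We leave this open in general, but we can answer it when all weights are equal.
Let $C_{q,l}$ be the cycle of length $q$ in which each edge is replaced by $l$
parallel edges of weight $1/l$. We use the following form of the Road Coloring
Theorem, due to \cite{Tr} for $q=1$ and to \cite{BP,BF} in general: {\it a finite
strongly connected graph of period $q$ and constant out-degree $l$ has a
synchronizing homomorphism onto $C_{q,l}$.}

\begin{theorem}\label{road}
Let $G$ be a countable irreducible positively recurrent graph with all weights
equal to $1/l$. Then $R(G)=C_{q,l}$ for some $q$, and there is a synchronizing
homomorphism $G\to R(G)$. In particular, Theorem \ref{canon} holds with $n=1$.
\end{theorem}

A {\bf lasso} is a path through vertices $y_0,\dots,y_k$, where
$y_0,\dots,y_{k-1}$ are distinct and $y_k=y_h$ for some $h<k$. Its part up to $y_h$
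is its {\bf handle}.

\begin{lemma}\label{lasso}
An infinite irreducible graph with finite out-degrees has a vertex which starts
lassos with arbitrarily long handles.
\end{lemma}

\begin{proof}
By K\"onig's lemma there is a ray through distinct vertices $z_0,z_1,\dots$. For
each $N$, take a shortest nonempty path $Q_N$ from $z_N$ to $\{z_0,\dots,z_N\}$,
ending at $z_{j(N)}$. The ray up to $z_N$, followed by $Q_N$, is a lasso $\Delta_N$
with a handle of length $j(N)$. If $j(N)$ is unbounded, take the vertex $z_0$.

Otherwise let $j(N)\le J$ for all $N$. Choose $M$ so that no $z_i$ with $i\ge M$
lies on $\Delta_J$. For $N>M$, follow the ray from $z_M$ to $z_N$, then follow
$Q_N$ until it first meets $\Delta_J$, and then follow $\Delta_J$. This gives a
lasso from $z_M$ with a handle longer than $N-M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{road}]
Identify a synchronizing homomorphism from $G$ with the equivalence relations it
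induces on vertices and edges, and order these by inclusion. The union of a chain
again defines a homomorphism. Indeed, distinct edges at one vertex are never
identified, and if two vertices are identified at some stage, then their outgoing
edges are matched at that stage. The union is synchronizing, since paths with the
same image at some stage keep the same image. By Zorn's lemma there is a maximal
synchronizing homomorphism $G\to H$.

Suppose that $H$ is finite. The Road Coloring Theorem then gives a synchronizing
homomorphism $G\to C_{q,l}$, which has degree $1$ by Lemma \ref{sync}. Distinct
vertices of $C_{q,l}$ are not mergeable, so this graph is reduced. It equals $R(G)$
by Theorem \ref{class}. It remains to show that $H$ cannot be infinite.

Any coloring of $H$, that is, any homomorphism $H\to C_{1,l}$, is a labelling. For
this labelling the natural homomorphism $H\to H/\!\sim$ is synchronizing. By
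maximality, no coloring of $H$ has two distinct stable vertices.

Suppose that $H$ is infinite, and take a vertex $z$ as in Lemma \ref{lasso}. Choose
$N\ge1$ so that the set $F$ of vertices whose distance to $z$ is at least $N$
satisfies $\pi_H(F)<\pi_H(z)$. Take a lasso from $z$ with a handle of length at
least $N$. Let $C$ be its cycle and $y$ the vertex where the handle meets $C$.

Give the color $\alpha$ to the edges of the lasso. At every other vertex give it to
the first edge of a shortest path to the lasso. Complete the coloring arbitrarily.
Every vertex reaches $C$ under iteration of $\alpha$, and we call the number of
steps its {\it height}. A vertex which enters $C$ at a point other than $y$ does not
pass through the handle. Its height is therefore at most its distance to $z$.

Let $U$ be a full set for this coloring. For any set of vertices $A$,
$$
 l^{-n}\sum_{|\omega|=n}|(U\cdot\omega)\cap A|=\sum_{u\in U}P^n(u,A),
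$$
and the Ces\`aro averages of the right side tend to $|U|\pi_H(A)$. Comparing
$A=\{z\}$ with $A=F$, we find a full set $V=U\cdot\omega$ which contains $z$ and is
disjoint from $F$.

Let $h\ge N$ be the largest height in $V$. All points of $V$ of height $h$ enter $C$
at $y$. There is only one such point, since $V$ is separated. Thus
$$
 V\cdot\alpha^{h-1}=W\cup\{a\},\qquad V\cdot\alpha^{h-1+|C|}=W\cup\{b\},
$$
where $W\cup\{b\}$ lies on $C$ and $a$ does not. By Lemma \ref{swap}, the distinct
vertices $a,b$ are stable. This is a contradiction.
\end{proof}

\subsection{Some null recurrent graphs}

We show that positive recurrence cannot be dropped from Theorem \ref{class}, with
$R(G)$ or with any other Borel choice of a canonical graph.

Let $\rho(i)=2^{-i}$, $i\in\N=\{1,2,\dots\}$. For $A\subseteq\N$ put
$$
 L_A(i)=\begin{cases}
 \lfloor2^i/i\rfloor & \text{if $i\ge3$ is odd, or $i=2a$ with $a\in A$},\\
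 0 & \text{otherwise}.
 \end{cases}
$$
The graph $G_A$ has the vertices $0,1,2,\dots$. For each vertex $k$ and each letter
$i\in\N$ it has an edge of weight $\rho(i)$ from $k$ to $\max(k-1,L_A(i))$. It is
$\rho$-uniform and irreducible.

\begin{theorem}\label{null}
All the graphs $G_A$ are null recurrent. The shifts $T_{G_A}$ and $T_{G_B}$ are
isomorphic iff
\begin{equation}\label{E2}
 \sum_{a\in A\triangle B}\frac1a<\infty .
\end{equation}
Consequently, no Borel assignment of countable structures, and in particular of
countable stochastic graphs, is a complete invariant for the shifts of null
recurrent $\rho$-uniform graphs.
\end{theorem}

\begin{proof}
Starting from $k$, the letters $\omega_t,\dots,\omega_1$ lead to the vertex
\begin{equation}\label{max}
 \max\Bigl(k-t,\ \max_{1\le j\le t}\bigl(L_A(\omega_j)-j+1\bigr)\Bigr).
\end{equation}
Put $F_A(j)=\rho\{i:L_A(i)\le j\}\ge1/2$. Then $P^t(0,0)=\prod_{j=0}^{t-1}F_A(j)$.
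For $t\ge2$ and $s=\lceil\log_2t\rceil$,
$$
 \sum_{j=0}^{t-1}(1-F_A(j))=\sum_i2^{-i}\min(L_A(i),t)\le2+\log s .
$$
Since $\log F\ge-2(1-F)$ on $[1/2,1]$, we get $P^t(0,0)\ge e^{-4}s^{-2}$. So $G_A$ is
recurrent. Also $\sum_i2^{-i}L_A(i)=\infty$, whence $P^t(0,0)\to0$ and $G_A$ is null
recurrent.

Almost every $x\in X_{G_A}$ passes through $0$ infinitely often. By (\ref{max}), its
letters $\dots\omega_2\omega_1$ therefore satisfy
\begin{equation}\label{sup}
 v(x)=\sup_j\bigl(L_A(\omega_j)-j+1\bigr)<\infty .
\end{equation}
So the letters determine $x$, and we may regard $T_{G_A}$ as the shift on letter
sequences with an invariant measure $m_A$. The set $D(0)$ becomes
$$
 Y_A=\{\omega: L_A(\omega_j)\le j-1\text{ for all }j\}.
$$
By (\ref{max}), a cylinder of $t$ letters compatible with $Y_A$ meets $Y_A$ in a set
of measure $\pi(\{0,\dots,t\})\prod_{j\le t}\rho(\omega_j)$. Hence the normalized
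restriction of $m_A$ to $Y_A$ is the product measure
$$
 \mathbb P_A=\bigotimes_{j\ge1}\rho(\,\cdot\mid L_A\le j-1).
$$

Suppose that the shifts are isomorphic. The weights $\rho(i)$ are distinct, so by
Lemma \ref{theta} the isomorphism is the identity on letter sequences. Thus $m_A$ and
$m_B$ are proportional. By (\ref{sup}) for $B$, only finitely many of the events
$\{L_B(\omega_j)>2j\}$ occur, $\mathbb P_A$-almost surely. These events are
independent, so their probabilities are summable. The letters $2a$ with
$a\in B\setminus A$ have $L_A=0$, and therefore
$$
 \infty>\sum_j\mathbb P_A\bigl(L_B(\omega_j)>2j\bigr)
 \ge\sum_{a\in B\setminus A}2^{-2a}\bigl(\tfrac12L_B(2a)-1\bigr).
$$
So $\sum_{a\in B\setminus A}1/a<\infty$, and (\ref{E2}) follows by symmetry.

Conversely, assume (\ref{E2}). Comparing both sets with $A\cup B$, we may suppose
that $A\subseteq B$. Then $Y_B\subseteq Y_A$ and
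$$
 \sum_{j\ge0}\bigl(F_A(j)-F_B(j)\bigr)
 =\sum_{a\in B\setminus A}2^{-2a}L_B(2a)<\infty .
$$
Hence $\mathbb P_A(Y_B)=\prod_{j\ge0}F_B(j)/F_A(j)>0$, and
$\mathbb P_A(\,\cdot\mid Y_B)=\mathbb P_B$. After normalization, $m_A$ and $m_B$ thus
agree on $Y_B$. Lemma \ref{kac}(i) recovers each of them from its restriction to
$Y_B$ by the same formula, which involves only the letters and their weights. So
$m_A=m_B$, and the shifts are isomorphic.

For the last statement we use Hjorth's turbulence theorem for the summable ideal
(\cite[Chapter 3]{Hj}; see also \cite{Ka}). It states that there is no Borel map $f$
from the subsets of $\N$ to the countable structures of a countable language such
that $f(A)\cong f(B)$ iff (\ref{E2}) holds. The map $A\mapsto G_A$ is Borel, so a
Borel complete invariant would give such an $f$. A stochastic graph is a countable
structure once its weights are recorded by the predicates $p(g)<r$ with $r$ rational.
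\end{proof}

\end{document}
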